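\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ob}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sB}{\mathscr B}
\newcommand{\sK}{\mathscr K}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ls}{span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
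\newcommand{\bulletline}{\begin{center}$\bullet\bullet\bullet$\end{center}}

\begin{document}

\title{Orthogonality Preserving Maps between Hilbert Modules\\
and Automatic CP-H-Extendability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Skeide and Sumesh proved that a linear map $T$ on a full Hilbert module $E$
is a $\tau$-map for a completely positive map $\tau$ if and only if it is
completely bounded and satisfies an identity in four variables. We replace
that identity with preservation of orthogonality, and we determine exactly
when the boundedness hypothesis is needed.

Complete boundedness can be deleted from their theorem if and only if a
number $d(E)$, computed from the tracial states of $\sK(E)$, is finite. In
that case $\norm{T}_{cb}^2\le\max\{1,d(E)\}\norm{T}^2$, and the constant is
optimal for every $E$. All orthogonality preserving linear maps on $E$ are
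$\tau$-maps if and only if, in addition, the ranges of the square-zero
elements of $\sK(E)$ span a subspace of finite codimension. For modules over
unital algebras we also determine when linearity is automatic, a point that
Skeide and Sumesh left open.
\end{abstract}

\section{Introduction}

Suppose $E$ and $F$ are Hilbert modules over $C^*$-algebras $\cB$ and $\cC$.
Given a linear map $\tau\colon\cB\to\cC$, one calls $T\colon E\to F$ a
\hl{$\tau$-map} if
\begin{equation}\label{tau}\tag{$*$}
\AB{T(x),T(y)}~=~\tau(\AB{x,y})
\end{equation}
for all $x,y\in E$. For completely positive (CP) $\tau$, such maps were
studied by Asadi \cite{Asa09}, by Bhat, Ramesh, and Sumesh \cite{BRS12}, and
by Skeide \cite{Ske12}. Skeide and Sumesh \cite{SS14} showed how to recognize
them when $\tau$ is not given. Call a linear map $T$ \hl{quaternary} if
\begin{equation}\label{quat}\tag{$**$}
\AB{T(x),T(ay)}~=~\AB{T(a^*x),T(y)}
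\end{equation}
for all $x,y\in E$ and all rank-one operators
$a=zz'^*\colon y\mapsto z\AB{z',y}$.

\begin{thm}[{\cite[Theorem 1.3]{SS14}}]\label{SSthm}
For a linear map $T\colon E\to F$ on a full module $E$, with
$F_T:=\ol{\ls}\,T(E)\cC$, the following are equivalent:
\begin{enumerate}
\item $T$ is a $\tau$-map for some CP-map $\tau$.
\item $T$ is the $21$-corner of a block-wise CP-map between the extended
linking algebras of $E$ and $F_T$ whose $22$-corner
$\sB^a(E)\to\sB^a(F_T)$ is a homomorphism.
\item $T$ is completely bounded, and left $\sB^a(E)$-linear for some
structure of a $\sB^a(E)$-$\cC$-correspondence on $F_T$.
\item $T$ is completely bounded and quaternary.
\end{enumerate}
\end{thm}

Such maps are called \hl{CP-H-extendable}. As far as we know, this is still
their best intrinsic description; it is the one used, for instance, by Asadi,
Behmani, and Joi\c{t}a \cite{ABJ18}. Two things are shown in \cite{SS14} about
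complete boundedness in Conditions 3 and 4. It may be deleted if $\cB$ is
unital (Observation 1.4), and it cannot even be weakened to boundedness if
$E$ is an infinite-dimensional row space (Example 1.2). In this paper we
weaken the algebraic hypothesis and find the exact range in which the
analytic one is superfluous.

\bulletline

We say $T$ \hl{preserves orthogonality} if $\AB{x,y}=0$ implies
$\AB{T(x),T(y)}=0$. We write $T^n\colon E^n\to F^n$ and
$T_n\colon M_n(E)\to M_n(F)$ for the entry-wise actions of $T$ on columns and
on matrices, so that $\norm{T^n}\le\norm{T_n}\le\norm{T}_{cb}$. A
\emph{map on $E$} may take its values in any Hilbert module over any
$C^*$-algebra. Our answers involve two invariants of $E$.

\begin{defi}
For a tracial state $t$ on $\sK(E)$ put
\[
d(t)~:=~\sup\Bigl\{\,\sum_{i=1}^m t(x_ix_i^*)\colon m\ge1,\ x_i\in E,\
\Bigl\lVert\sum_{i=1}^m\AB{x_i,x_i}\Bigr\rVert\le1\Bigr\}.
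\]
Let $d(E):=\sup_td(t)\in[0,\infty]$, with $d(E):=0$ if $\sK(E)$ has no
tracial state.

A \hl{twin} of $x\in E$ is an element $y\in E$ with $\AB{x,y}=0$ and
$\AB{y,y}=\AB{x,x}$. By $E_0$ we denote the linear span, without closure, of
the elements that have a twin.
\end{defi}

Here is our main result.

\begin{thm}\label{mainthm}
Let $E\ne\{0\}$ be a full Hilbert $\cB$-module.
\begin{enumerate}
\item\label{M1}
A linear map $T$ on $E$ is CP-H-extendable if and only if it preserves
orthogonality and $\sup_n\norm{T^n}<\infty$. In that case
$\norm{\tau}=\norm{T}_{cb}^2=\sup_n\norm{T^n}^2$.

\item\label{M2}
The following are equivalent:
\begin{enumerate}
\item[(a)] $d(E)<\infty$.
\item[(b)] Every quaternary map on $E$ is CP-H-extendable. That is, the words
``completely bounded'' can be deleted from Theorem \ref{SSthm}.
\item[(c)] Every bounded orthogonality preserving linear map on $E$ is
CP-H-extendable.
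\end{enumerate}
If they hold, then every CP-H-extendable map $T$ on $E$ satisfies
\begin{equation}\label{est}
\norm{T}_{cb}^2~\le~\max\Bigl\{1,\frac{d(E)}{n}\Bigr\}\,\norm{T^n}^2
\qquad(n\ge1),
\end{equation}
and for each $E$ and each $n$ the constant is the smallest possible.

\item\label{M3}
Every orthogonality preserving linear map on $E$ is CP-H-extendable if and
only if $d(E)<\infty$ and $\dim E/E_0<\infty$.
\end{enumerate}
\end{thm}

\begin{ex}
\begin{enumerate}
\item
For $E=\cB$, unital or not, the trace property gives $d(E)\le1$. The same
holds if $E$ has a unit vector $\xi$, because then
$t(xx^*)=t(\xi\AB{x,x}\xi^*)$. If $\cB$ is unital and $E$ is full, then some
$E^n$ has a unit vector, so $d(E)=n\,d(E^n)\le n$ (see Section \ref{trSEC}).
Thus Part \ref{M2} contains the unital case treated in \cite{SS14}.

\item
For the $\sK(H)$-module $E=\sK(H,\C^k)$ we get $d(E)=\dim H/k$. The
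counterexample in \cite{SS14} is the case $k=1$.

\item
If $p\ne0$ is a projection in a II$_1$ factor $\cB$, then $d(p\cB)=1/\tr p$.
So every real number $\ge1$ occurs as an optimal constant.

\item
If $E\cong Y\oplus Y$, then $E_0=E$. For an infinite direct sum $E=Y^\infty$
with $Y$ full we also have $d(E)=0$, as $\sK(E)$ is stable. In particular,
for arbitrary $\cB$, every orthogonality preserving linear map on the
standard module $\ell^2(\cB)$ is CP-H-extendable, with
$\norm{T}_{cb}=\norm{T}$.

\item
The two conditions in Part \ref{M3} are independent. For $E=\cB=C[0,1]$ we
have $d(E)=1$ and $E_0=\{0\}$, while for $E=\sK(\ell^2,\C^2)$ we have
$d(E)=\infty$ and $E_0=E$.
\end{enumerate}
\end{ex}

Part \ref{M3} rests on an automatic continuity theorem. For a closed ideal
$J$ of $\sK(E)$, the set $JE$ is a closed submodule by Cohen's factorization
theorem. Call $E$ \hl{row-finite} if $\dim E/JE<\infty$ whenever
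$\dim\sK(E)/J<\infty$.

\begin{thm}\label{contthm}
All orthogonality preserving linear maps on a Hilbert module $E$ are bounded
if and only if $E$ is row-finite and $\dim E/E_0<\infty$.
\end{thm}

The remaining hypothesis on $T$ in Theorem \ref{SSthm} is linearity. By
\cite[Remark 1.7 and Observation 2.12]{SS14}, the identity $T(ax)=aT(x)$ alone
forces linearity if $E$ has a unit vector. The case of unital $\cB$ without a
unit vector was left open there. We settle it in Theorem \ref{linthm}.

\bulletline

Let us relate these results to earlier work on orthogonality. For $\cB=\cC$
and right $\cB$-linear $T$, Leung, Ng, and Wong \cite{LNW10} showed that
preservation of orthogonality implies \eqref{tau}, where $\tau$ is
multiplication by a positive central multiplier. Our maps are only
$\C$-linear. Ili\v{s}evi\'c, Turn\v{s}ek, and Yang \cite{ITY14} represent
orthogonally additive maps through the inner product, in particular for
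modules over the compact operators. Pairs of orthogonal isomorphic
submodules, which we use in Proposition \ref{splitprop}, occur in their work.

For bounded maps between $C^*$-algebras, the step from orthogonality to
\eqref{quat} is Gardella and Thiel \cite[Theorem 2.2]{GT22a}. It is an
instance of the zero-product property of $C^*$-algebras due to Alaminos,
Bre\v{s}ar, Extremera, and Villena \cite{ABEV09}. Part \ref{M1} of Theorem
\ref{mainthm} combines this idea with \cite{SS14}; the substance of the
theorem lies in Parts \ref{M2} and \ref{M3}. Discontinuous disjointness
preserving maps on $C(X)$ go back to Jarosz \cite{Jar90}. Further borrowed
ideas are credited where they are used.

The three parts of Theorem \ref{mainthm} are proved in Sections
\ref{orthSEC}, \ref{trSEC}, and \ref{contSEC}. Section \ref{linSEC} deals with
linearity.

\section{Proof of Theorem \ref{mainthm}(\ref{M1})}\label{orthSEC}

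From now on we abbreviate $\sK:=\sK(E)$ and $\cA:=\sK+\C\id_E$. Ideals are
two-sided, and closed only if we say so. We shall use three standard facts
throughout.

\begin{ob}\label{facts}
\begin{enumerate}
\item\label{F1}
Each $x\in E$ can be written as $x=x'\AB{x',x'}=(xx^*)^{1/3}x'$ with
$x'\in\ol{x\cB}$ and $\abs{x'}=\abs{x}^{1/3}$; see Raeburn and Williams
\cite[Proposition 2.31]{RW98}.

\item\label{F2}
If $J$ is an ideal in a $C^*$-algebra and $c=ec$ with $e\in\ol J$, then
$c\in J$. Indeed, for $e'\in J$ with $\norm{e-e'}<1$ we have
$c=(1-e+e')^{-1}e'c$. In particular, $(h-\ve)_+\in J$ for all positive
$h\in\ol J$ and $\ve>0$.

\item\label{F3}
For linear $T\colon E\to F$ and a state $\rho$ on $\cC$, let $T_\rho$ be the
canonical map from $E$ to the Hilbert space obtained from the semi-inner
product $\rho(\AB{T(x),T(y)})$. It has dense range, and it is quaternary or
preserves orthogonality whenever $T$ does. If all $T_\rho$ are bounded, then
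$\{\abs{T(x)}^2\colon\norm{x}\le1\}$ is weakly bounded, so $T$ is bounded.
\end{enumerate}
\end{ob}

\begin{lem}\label{quatlem}
A linear map $T\colon E\to F$ is quaternary if and only if \eqref{tau} holds
for a linear map $\tau_0\colon\ls\AB{E,E}\to\cC$. In that case $T$ preserves
orthogonality, and for all $a\in\sB^a(E)$ we have \eqref{quat} and
$\norm{T(ax)}\le\norm{a}\,\norm{T(x)}$.
\end{lem}

\begin{proof}
If $T$ is quaternary, then so is $T^n$. Suppose $X,Y\in E^n$ satisfy
$\AB{X,Y}=0$, and write $X=(X'X'^*)X'$ as in Observation
\ref{facts}(\ref{F1}). Then $\AB{X',Y}=0$, so
\[
\AB{T^n(X),T^n(Y)}~=~\AB{T^n(X'),T^n(X'\AB{X',Y})}~=~0.
\]
Hence $\tau_0(\sum_i\AB{x_i,y_i}):=\sum_i\AB{T(x_i),T(y_i)}$ is well defined.
Conversely, existence of $\tau_0$ gives preservation of orthogonality and
\eqref{quat} for all adjointable $a$. For $\norm{a}\le1$ it also gives
$\abs{T(x)}^2-\abs{T(ax)}^2=\abs{T(\sqrt{1-a^*a}\,x)}^2\ge0$.
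\end{proof}

The next lemma is the module form of the results from \cite{ABEV09,GT22a}
mentioned above.

\begin{lem}\label{zplem}
A bounded linear map that preserves orthogonality is quaternary.
\end{lem}

\begin{proof}
It suffices to prove \eqref{quat} for a self-adjoint contraction $a\in\sK$.
The bounded bilinear map $\Phi(f,g):=\AB{T(f(a)^*x),T(g(a)y)}$ on $C[-1,1]$
vanishes when $fg=0$. Let $(f_j)$ be the piecewise linear partition of unity
with nodes $j/m$. The identity function is $\iota=\sum_j\frac jmf_j$, and
$f_jf_k=0$ for $\abs{j-k}\ge2$. Therefore
\[
\Phi(1,\iota)-\Phi(\iota,1)
~=~\frac1m\sum_j\bigl(\Phi(f_j,f_{j+1})-\Phi(f_{j+1},f_j)\bigr)
~=~\frac1m\sum_{r\in\mathbb Z/3}\bigl(\Phi(g_r,g_{r+1})-\Phi(g_{r+1},g_r)\bigr),
\]
where $g_r:=\sum_{j\equiv r\bmod3}f_j$. The right-hand side has norm at most
$6\norm{\Phi}/m$. Let $m\to\infty$.
\end{proof}

For $Z\in E^m$ denote by $D_Z$ the hereditary $C^*$-subalgebra of $\cB$
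generated by $\AB{Z,Z}$.

\begin{lem}\label{herlem}
We have $D_Z\subset\ls\AB{E,E}$, and every finite subset of $\ls\AB{E,E}$ lies
in some $D_Z$. If $T$ is bounded and quaternary, then $\tau_0$ is CP on $D_Z$,
with norm at most $\norm{T^m}^2$.
\end{lem}

\begin{proof}
The map $\abs{Z}b\mapsto Zb$ extends to an inner product preserving map $V$
from $\ol{\abs{Z}\cB}\supset D_Z$ into $E^m$. For $c,c'\in D_Z$ we get
$c^*c'=\AB{Vc,Vc'}\in\ls\AB{E,E}$ and
\[
\tau_0(c^*c')~=~\AB{T^m(Vc),T^m(Vc')}.
\]
Each $b\in D_Z$ has the form $c^*c'$ with
$\norm{c}=\norm{c'}=\norm{b}^{1/2}$. This gives the inclusion, complete
positivity, and the bound. Finally, $D_Z$ contains the inner product of any
two entries of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(\ref{M1})]
Let $T$ preserve orthogonality and let $s:=\sup_n\norm{T^n}^2$ be finite. By
the three lemmas, $\tau_0$ exists and extends to a map $\tau$ on $\cB$ with
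$\norm{\tau}\le s$. Every positive element of $M_n(\cB)$ is a limit of
elements $c^*c$, with $c$ in some $M_n(D_Z)$. So $\tau$ is CP. Conversely, a
$\tau$-map for a CP-map $\tau$ preserves orthogonality and satisfies
$\norm{T^n}^2\le\norm{T_n}^2\le\norm{\tau_n}=\norm{\tau}$.
\end{proof}

\section{Traces: Proof of Theorem \ref{mainthm}(\ref{M2})}\label{trSEC}

Lemma \ref{zplem} shows (b) $\Rightarrow$ (c). We prove (a) $\Rightarrow$ (c)
together with \eqref{est}, then (c) $\Rightarrow$ (a) together with
optimality, and finally (a) $\Rightarrow$ (b).

\subsection*{Proof (a) $\Longrightarrow$ (c), and the estimate}

We use the comparison theory of projections and Dixmier's approximation
theorem: In a finite von Neumann algebra, the centre-valued trace
$a^\natural$ of an element $a$ lies in the norm closed convex hull of the
unitary conjugates of $a$. See Kadison and Ringrose
\cite[Chapters 6 and 8]{KR86}.

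\begin{prop}\label{estprop}
Suppose $\lambda:=\max\{1,d(E)\}$ is finite. If $T$ is bounded and
quaternary, then $\norm{T^m}^2\le\lambda\norm{T}^2$ for all $m$.
\end{prop}

\begin{proof}
Fix $X=(x_i)\in E^m$ with $\norm{X}\le1$ and a state $\rho$ on $\cC$. Put
$b:=\AB{X,X}$. We have to show $\rho(\tau_0(b))\le\lambda\norm{T}^2$. Let $M$
be the bidual of the linking algebra $\sK(\cB\oplus E)$. By Lemma
\ref{herlem}, $\rho\circ\tau_0$ is a positive functional on $D_X$. Extend it
to a positive functional on the linking algebra, and then to a normal one
$\psi$ on $M$. Let $p\in M$ be the unit of $\sK^{**}$, and let $e\le1-p$ be the
support projection of $b$. Then $b\le e$ and $x_i=px_ie$.

\emph{Step 1. Every projection $f\le e$ with $f\precsim p$ satisfies
$\psi(f)\le\norm{T}^2$.}
Write $f=y^*y$ with $y\in pMe$. By Kaplansky's density theorem, followed by
compression to the corner $E$, the element $y$ is the $\sigma$-strong limit of
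a net $(y_\alpha)$ in the unit ball of $E$. Since
$\abs{y_\alpha b^{1/k}}^2\in D_X$, we have
\[
\psi(b^{1/k}y_\alpha^*y_\alpha b^{1/k})
~=~\rho\bigl(\abs{T(y_\alpha b^{1/k})}^2\bigr)~\le~\norm{T}^2.
\]
Take the limit over $\alpha$ and then over $k$.

\emph{Step 2. There is a central projection $z$ such that
$(1-z)e\precsim(1-z)p$, $zp\precsim ze$, and $ze$ is finite.}
The projection $e$ is the supremum of the right supports of
$x_1,\dots,x_m$, each of which is subequivalent to $p$. So, on the central
summand where $p$ is properly infinite, we have $e\precsim p$. On the
complementary summand $p$ is finite, hence so is $e$, and there we apply the
comparison theorem.

If $ze=0$, then Step 1 with $f=e$ finishes the proof. Otherwise, consider the
finite von Neumann algebra $R:=zeMe$, and choose $w\in M$ with $ww^*=zp$ and
$f_0:=w^*w\in R$.

\emph{Step 3. In $R$ we have $\lambda f_0^\natural\ge ze$.}
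Let $\sigma$ be a normal tracial state on $R$. As $a\mapsto w^*aw$ is a
homomorphism $\sK\to R$, the functional $t(a):=\sigma(w^*aw)$ is a positive
trace on $\sK$ with $\norm{t}\le\sigma(f_0)$. If $x\in E$ satisfies $x=xe$,
then $w^*x\in R$, so that
\[
t(xx^*)~=~\sigma(x^*ww^*x)~=~\sigma(z\AB{x,x}).
\]
Summing over the entries of the contraction $X(b+\frac1k)^{-1/2}\in E^m$, we
obtain
\[
\sigma\bigl(zb(b+\tfrac1k)^{-1}\bigr)~\le~d(E)\norm{t}~\le~\lambda\sigma(f_0).
\]
For $k\to\infty$ this yields $1\le\lambda\sigma(f_0)$. Now let $\sigma$ run
through the compositions of $\natural$ with the normal states of the centre of
$R$.

\emph{Step 4.}
For each unitary $u\in R$, the projection $(1-z)e+uf_0u^*\le e$ is
subequivalent to $p$. By Step 1 and Dixmier's theorem,
$\psi((1-z)e+f_0^\natural)\le\norm{T}^2$. By Step 3,
$b\le e\le\lambda((1-z)e+f_0^\natural)$. Hence $\psi(b)\le\lambda\norm{T}^2$.
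\end{proof}

Together with Lemma \ref{zplem} and Part \ref{M1}, this proves (a)
$\Rightarrow$ (c), and \eqref{est} for $n=1$. The tracial states of
$\sK(E^n)=M_n(\sK)$ are the maps $(a_{ij})\mapsto\frac1n\sum_it(a_{ii})$ for
tracial states $t$ of $\sK$. Hence $d(E^n)=d(E)/n$. Applying the proposition
to $T^n$ gives \eqref{est} in general.\qed

\subsection*{Proof (c) $\Longrightarrow$ (a), and optimality}

For a tracial state $t$ on $\sK$, let $S_t$ be the canonical map from $E$ to
the Hilbert space obtained from the semi-inner product
$(x,y)\mapsto t(yx^*)$. It is a contraction, and it is quaternary because
$t(ayx^*)=t(y(a^*x)^*)$. From $\norm{S_t^n(X)}^2=\sum_it(x_ix_i^*)$ we read
off
\[
\norm{S_t^n}^2~\le~n,\qquad\sup_m\norm{S_t^m}^2~=~d(t).
\]
So no constant smaller than $d(E)/n$ works in \eqref{est}. The identity of
$E$ shows that no constant smaller than $1$ does.

If $d(E)=\infty$, choose $t_k$ with $d(t_k)\ge4^k$ and put
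$t:=\sum_{k\ge1}2^{-k}t_k$. Then $d(t)\ge2^k$ for all $k$. The contraction
$S_t$ preserves orthogonality but, by Part \ref{M1}, is not
CP-H-extendable.\qed

\subsection*{Proof (a) $\Longrightarrow$ (b)}

In view of (a) $\Rightarrow$ (c), it remains to see that quaternary maps are
bounded when $d(E)<\infty$. This follows from the next lemma. Its first part
uses the classical continuity ideal argument, as in Ringrose \cite{Rin72}.

\begin{lem}\label{rowlem}
If $E$ is row-finite, then every quaternary map on $E$ is bounded. If $E$ is
not row-finite, then there is an unbounded quaternary map on $E$, and
$d(E)=\infty$.
\end{lem}

\begin{proof}
Let $E$ be row-finite and $T$ quaternary. By Observation
\ref{facts}(\ref{F3}), we may assume that $T$ has dense range in a Hilbert
space $H$. By Lemma \ref{quatlem}, $\pi(a)T(x):=T(ax)$ defines a
representation of $\sK$ on $H$. The set
\[
J~:=~\{a\in\sK\colon\pi(a)T\text{ is bounded}\}
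\]
is an ideal, and it is closed by the Banach--Steinhaus theorem.

Suppose $\sK/J$ is infinite-dimensional. Then it has a self-adjoint element
with infinite spectrum. Functional calculus for a self-adjoint lift gives
positive contractions $a_k\in\sK$ with $a_ja_k=0$ for $j\ne k$ and
$a_k^2\notin J$. Choose $x_k$ with $\norm{x_k}\le2^{-k}$ and
$\norm{T(a_k^2x_k)}\ge k$, and put $x:=\sum_ka_kx_k$. Then
$k\le\norm{T(a_kx)}\le\norm{T(x)}$ for all $k$, which is absurd. So $J$, and
therefore $JE$, has finite codimension.

For a contractive approximate unit $(u_\alpha)$ of $J$, the bounded maps
$\pi(u_\alpha)T$ are pointwise bounded, hence uniformly bounded. On $JE$ they
converge pointwise to $T$. Thus $T$ is bounded on a closed subspace of finite
codimension, and so on $E$.

Now let $J$ be a closed ideal of finite codimension with $\dim E/JE=\infty$,
and let $\kappa\colon\sK\to\sK/J$ be the quotient map. For some minimal
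projection $q\in\sK/J$, the space $V:=q(E/JE)$ is infinite-dimensional. Let
$(e_{ij})$ be matrix units, with $e_{11}=q$, for the summand $M_k$ of $\sK/J$
that contains $q$. Let $\pi\colon\sK\to M_k$ be the corresponding
representation. For an unbounded linear functional $\ell$ on $V$, the map
\[
T(x)~:=~\bigl(\ell(e_{1j}(x+JE))\bigr)_{j=1}^k~\in~\C^k
\]
is unbounded. It satisfies $T(ax)=\pi(a)T(x)$, so it is quaternary.

The element $\kappa(xy^*)$ depends only on the classes of $x$ and $y$ in
$E/JE$, and lies in $\C q$ if these classes are in $V$. By Observation
\ref{facts}(\ref{F1}), $\kappa(xx^*)=0$ implies $x\in JE$. So we have an inner
product on $V$, and for each $m$ there is $X=(x_i)\in E^m$ with
$\kappa(x_ix_j^*)=\delta_{ij}q$. Replacing $X$ with $f(XX^*)X$, where
$f(s)=\min\{1,s^{-1/2}\}$, we keep these relations and achieve
$\norm{X}\le1$. The normalized trace of $M_k$, composed with $\pi$, now shows
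$d(E)\ge m/k$.
\end{proof}

\section{Automatic continuity: Proof of Theorem \ref{mainthm}(\ref{M3})}
\label{contSEC}

Since $d(E)<\infty$ implies that $E$ is row-finite, Part \ref{M3} follows from
Part \ref{M2} and Theorem \ref{contthm}. This section proves the latter. We
begin with an algebraic description of $E_0$.

Put $N:=\ls\{na\colon n\in\sK,\ n^2=0,\ a\in\cA\}$. Since $\cA$ is spanned by
its unitaries and $una=(unu^*)ua$, this is the ideal generated by the
square-zero elements of $\sK$. In particular, it is self-adjoint. It lies in
the intersection $I$ of the kernels of all characters of $\sK$. (If there are
none, $I:=\sK$.) The ideal $N$ is known to be semiprime; see Gardella and
Thiel \cite{GT23} and Thiel \cite[Theorem 4.3]{Thi24}. We need the following
variant.

\begin{lem}\label{Nlem}
If $s\in N$ is positive, then $\ol{s\sK s}\subset N$.
\end{lem}

\begin{proof}
First let $n^2=0$ and $c\in\ol{n\sK}$. Let $n=v\abs{n}$ be the polar
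decomposition in $\sK^{**}$, so that $vn=0$. Then $m:=\abs{c^*}^{1/4}v$ lies
in $\sK$ and satisfies $m^2=0$ and $mm^*=\abs{c^*}^{1/2}$. As
$c\in\abs{c^*}^{1/2}\sK$, we get $c\in N$.

Now write $s=\sum_{i=1}^kn_ia_i$ with $n_i^2=0$, and let $r=v\abs{r}$ be the
polar decomposition of the row $r:=(n_1,\dots,n_k)$. For positive
$h\in\ol{s\sK s}$ we have $h^{1/2}\in\ol{r\sK^k}$. So the column
$w:=v^*h^{1/2}$ lies in $\ol{\abs{r}\sK^k}=\ol{r^*r\sK^k}$, and $h=w^*w$. The
entries $w_i$ lie in $\ol{n_i^*\sK}\subset N$. Hence $h\in N$.
\end{proof}

\begin{lem}\label{E0lem}
We have $E_0=\ls NE=\{x\in E\colon xx^*\in N\}$. If $E_0$ has finite
codimension, then it is closed.
\end{lem}

\begin{proof}
If $n^2=0$, then $\abs{n}x$ is a twin of $nx$. If $y$ is a twin of $x$, then,
in the notation of Observation \ref{facts}(\ref{F1}), $n:=x'y'^*$ satisfies
$n^2=0$ and $x=ny'$. So $E_0=\ls NE$. If $x\in\ls NE$, then clearly
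$xx^*\in N$. If $xx^*\in N$, then $x=(xx^*)^{1/3}x'\in NE$ by Lemma
\ref{Nlem}.

Let $E_0$ have finite codimension, let $x\in\ol{E_0}$, and put
$h:=xx^*\in\ol N$. There is a polynomial $p\ne0$ with $p(h)x\in E_0$, that is,
$h\abs{p(h)}^2\in N$. Choose $\ve>0$ such that $p$ has no zero in $(0,\ve]$.
By Observation \ref{facts}(\ref{F2}),
$s:=h\abs{p(h)}^2+(h-\ve)_+$ lies in $N$. Since $s=f(h)$ for a function $f$
that is strictly positive on $(0,\infty)$, we get
$h\in\ol{s\sK s}\subset N$. So $x\in E_0$.
\end{proof}

\subsection*{Proof of sufficiency in Theorem \ref{contthm}}

Let $T$ be linear and preserve orthogonality. Following Gardella and Thiel
\cite{GT22b}, we call $a\in\cA$ \hl{transferable} if \eqref{quat} holds for
all $x,y\in E$. The transferable elements form a subalgebra of $\cA$.

Call $n$ \hl{separated} if $n=f(h)cg(h)$, where $c\in\cA$, $h=h^*\in\cA$, and
$f,g\ge0$ are continuous functions on the spectrum of $h$ with disjoint
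supports. Such an element lies in $\sK$ and has square zero. The set of
separated elements is self-adjoint and invariant under unitary conjugation.
So, as before, $N_0:=\ls\{na\colon n\text{ separated},\ a\in\cA\}$ is a
self-adjoint ideal, and $N_0\subset N$.

\begin{lem}\label{translem}
All elements of $N_0$ are transferable, and $\ol{N_0}=\ol N=I$.
\end{lem}

\begin{proof}
Fix $x,y$ and put $[a,b]:=\AB{T(a^*x),T(by)}$. This bilinear map vanishes when
$ab=0$. Let $n=f(h)cg(h)$ be separated. Choose $[0,1]$-valued continuous
functions $f',g'$ with disjoint supports that equal $1$ on neighbourhoods of
the supports of $f$ and $g$, respectively. Put $k:=f'(h)$ and $l:=g'(h)$. Then
\[
(k+n)(l-n)~=~kl~=~n^2~=~0,\qquad(1-k)n~=~n(1-l)~=~0.
\]
The first group of equations gives $[k,n]=[n,l]$, and the second turns this
into $[1,n]=[n,1]$. So $n$ is transferable. For $a\in\cA$, the formula
\[
na~=~f(h)\bigl(cg(h)a\bigr)l
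+\bigl(f(h)cg(h)^{1/2}\bigr)\bigl(g(h)^{1/2}a(1-l)\bigr)
\]
exhibits $na$ as a separated element plus a product of two separated elements.
So $na$ is transferable, too.

Let $\pi$ be an irreducible representation of $\sK$ of dimension at least two.
Choose $h=h^*\in\sK$ such that $\pi(h)$ is not scalar, and $f,g$ as above with
$f(\pi(h))\ne0\ne g(\pi(h))$. By irreducibility,
$\pi(f(h)\sK g(h))\ne\{0\}$. Thus the irreducible representations that vanish
on $N_0$ are exactly the characters, and $\ol{N_0}=I$.
\end{proof}

\begin{prop}\label{splitprop}
An orthogonality preserving linear map $T$ from $E$ to a Hilbert space $H$ is
the sum of a quaternary map $T'$ and a linear map $T''$ that vanishes on
$E_0$.
\end{prop}

\begin{proof}
We may assume that $T(E)$ is dense. For a contraction $a\in N_0$, the element
\[
c~:=~1-\sqrt{1-a^*a}~=~a^*a\bigl(1+\sqrt{1-a^*a}\bigr)^{-1}
\]
lies in $N_0$. So Lemma \ref{translem} gives
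$\norm{T(x)}^2-\norm{T(ax)}^2=\norm{T(x-cx)}^2\ge0$. Hence
$\pi(a)T(x):=T(ax)$ defines a contractive $*$-representation of $N_0$ on $H$,
which extends to $I$. Let $P$ be the projection onto $\ol{\pi(I)H}$. On $PH$,
the representation extends further to $\cA$. Put $T':=PT$ and $T'':=(1-P)T$.
For $b\in N_0$ and $a\in\cA$,
\[
\pi(b)T'(ax)~=~T(bax)~=~\pi(ba)T(x)~=~\pi(b)\pi(a)T'(x).
\]
Therefore $T'(ax)=\pi(a)T'(x)$. So $T'$ is quaternary and, in particular,
preserves orthogonality. As $T'$ and $T''$ have orthogonal ranges, $T''$
preserves orthogonality as well. By construction, $T''$ vanishes on $N_0E$.

Let $n\in\sK$ have square zero. We show that $T''$ vanishes on the submodule
$Y:=\ol{nE}$. The map $nx\mapsto\abs{n}x$ extends to an inner product
preserving map $U\colon Y\to Y^\perp$. For $y,z\in Y$ and $a\in\sB^a(Y)$, the
elements $a^*y+Uy$ and $z-Uaz$ are orthogonal. It follows that
\[
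\AB{T''(a^*y),T''(z)}~=~\AB{T''(Uy),T''(Uaz)}.
\]
The same equation, with $\id_Y$ and $az$ in place of $a$ and $z$, shows that
the right-hand side equals $\AB{T''(y),T''(az)}$. So $T''$ is quaternary on
$Y$.

Write $y\in Y$ as $y=hy'$ with $y'\in Y$ and $h=(yy^*)^{1/3}\in I$. Then
$(h-\ve)_+\in N_0$ by Observation \ref{facts}(\ref{F2}), and $h-(h-\ve)_+$
restricts to an element of $\sB^a(Y)$ of norm at most $\ve$. By Lemma
\ref{quatlem},
\[
\norm{T''(y)}~=~\norm{T''((h-(h-\ve)_+)y')}~\le~\ve\norm{T''(y')}
\]
for every $\ve>0$. Thus $T''(y)=0$.
\end{proof}

Now let $E$ be row-finite with $\dim E/E_0<\infty$. By Observation
\ref{facts}(\ref{F3}), it suffices to consider maps into Hilbert spaces. In
the decomposition $T=T'+T''$, the first summand is bounded by Lemma
\ref{rowlem}. The second vanishes on $E_0$, which is closed by Lemma
\ref{E0lem} and has finite codimension. So it is bounded, too.\qed

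\subsection*{Proof of necessity in Theorem \ref{contthm}}

Suppose all orthogonality preserving linear maps on $E$ are bounded. By Lemmas
\ref{rowlem} and \ref{quatlem}, $E$ is row-finite.

Call a linear subspace $W\subset E$ \hl{prime} if $\AB{y,z}=0$ implies
$y\in W$ or $z\in W$. Each linear functional that vanishes on a prime subspace
preserves orthogonality, and is therefore bounded. Consequently, \emph{every
prime subspace is closed and has finite codimension}.

We first show that $E_0$ is closed. Let $x\notin E_0$ and $h:=xx^*$. By Lemmas
\ref{Nlem} and \ref{E0lem}, no power of $h$ lies in $N$. Let $Q$ be an ideal
of $\cA$ that is maximal among those containing $N$ and no power of $h$. The
subspace $W:=\ls QE$ contains $E_0$. It does not contain $x$, since
$h\notin Q$. Given orthogonal $y,z$, put $a:=(yy^*)^{1/3}$ and
$b:=(zz^*)^{1/3}$. Then $ba=0$, so $a\cA b\subset N\subset Q$. If neither $a$
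nor $b$ were in $Q$, then both $Q+\ls\cA a\cA$ and $Q+\ls\cA b\cA$ would
contain a power of $h$, and the product of these powers would lie in $Q$. So
$a\in Q$ or $b\in Q$, whence $y\in W$ or $z\in W$. Thus $W$ is prime, hence
closed, and $x\notin\ol{E_0}$.

For a character $\chi$ of $\sK$ put
\begin{equation}\label{Wchi}
W_\chi~:=~\{x\in E\colon\chi(xx^*)=0\}~=~(\ker\chi)E.
\end{equation}
This subspace is prime, because $\AB{y,z}=0$ implies $yy^*zz^*=0$. If $x$ lies
in every $W_\chi$, then $(xx^*)^{1/3}\in I=\ol N$, so $x\in\ol{E_0}=E_0$. It
therefore suffices to show that $\sK$ has only finitely many characters.

Otherwise, the spectrum of the commutative algebra $\sK/I$ contains infinitely
many disjoint nonempty open sets. So there are characters $\chi_j$ and
elements $a_k\in\sK$ with $\chi_j(a_k)=\delta_{jk}$. Choose
$y_k\notin W_{\chi_k}$ such that $x_k:=a_ky_k$ has norm at most $2^{-k}$. Then
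$x_k\in W_{\chi_j}$ if and only if $j\ne k$. For a free ultrafilter $\omega$
on $\mathbb N$, the subspace
\[
W~:=~\bigl\{x\in E\colon\{j\colon x\in W_{\chi_j}\}\in\omega\bigr\}
\]
is prime. It contains every $x_k$ but not $\sum_kx_k$, so it is not closed.
This contradiction completes the proof of Theorem \ref{contthm}, and with it
that of Theorem \ref{mainthm}.\qed

\begin{rem}
One cannot replace $E_0$ with its closure in Theorems \ref{mainthm} and
\ref{contthm}. Robert and R{\o}rdam \cite{RR13} constructed simple unital
infinite-dimensional $C^*$-algebras $A_k$ whose product has a character. Take
$E=\cB=\bigoplus_kA_k$. Then $d(E)\le1$, and $E_0$ is dense because $\cB$ has
no character. If $E_0$ had finite codimension, then $E_0=E$, and so
$h:=(\frac1k1_{A_k})_k\in N$. As in the proof of Lemma \ref{Nlem}, write $h$
as a finite sum $\sum_iw_i^*w_i$ with $w_i\in\ol{n_i^*\cB}$. The elements
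$c_i:=(\sqrt k\,w_{i,k})_k\in\prod_kA_k$ satisfy $\sum_ic_i^*c_i=1$. The first
paragraph of that proof, applied in each coordinate, gives square-zero
elements $m_i\in\prod_kA_k$ with $m_im_i^*=\abs{c_i^*}^{1/2}$. A character of
the product would vanish on all $c_i$, which is impossible.
\end{rem}

\section{An application: Automatic linearity}\label{linSEC}

We call a map $T$ from $E$ to a $\sB^a(E)$-$\cC$-correspondence $F$
\hl{homogeneous} if $T(ax)=aT(x)$ for all $a\in\sB^a(E)$ and $x\in E$. It is
not assumed to be additive or bounded. (For the question of when homogeneous
maps over rings are linear, see Fuchs, Maxson, and Pilz \cite{FMP91}.) Recall
the subspaces $W_\chi$ from \eqref{Wchi}.

\begin{thm}\label{linthm}
For a full Hilbert module $E$ over a unital $C^*$-algebra $\cB$, the following
are equivalent:
\begin{enumerate}
\item Every homogeneous map on $E$ is CP-H-extendable.
\item Every homogeneous map on $E$ is linear.
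\item $\dim E/W_\chi=1$ for every character $\chi$ of $\sK(E)$.
\end{enumerate}
\end{thm}

\begin{proof}
Linear homogeneous maps are quaternary, and $d(E)<\infty$. So 1 and 2 are
equivalent. We extend each character $\chi$ of $\sK$ to $\sB^a(E)$. Then
$a\in\sB^a(E)$ acts on the nonzero space $E/W_\chi$ as the scalar $\chi(a)$.
If $\dim E/W_\chi\ge2$, there is a nonadditive function $E/W_\chi\to\C$ that
commutes with scalar multiplication. It induces a nonlinear homogeneous map
$E\to\C$, where $\sB^a(E)$ acts on $\C$ through $\chi$. This proves 2
$\Rightarrow$ 3.

Assume 3, let $T$ be homogeneous, and put $D(x,y):=T(x+y)-T(x)-T(y)$. Then
$aD(x,y)=D(ax,ay)$ and $D(a_1z,a_2z)=0$ for $a,a_1,a_2\in\sB^a(E)$ and
$z\in E$. For a square-zero element $n=v\abs{n}$ of $\sK$, put
\[
a_1:=v\abs{n}^{1/2},\qquad a_2:=\abs{n^*}^{1/2},\qquad
z:=\abs{n}^{1/2}x+a_1y.
\]
Then $a_1z=nx$ and $a_2z=ny$, so $nD(x,y)=0$. By Lemma \ref{translem}, $I$
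annihilates all values of $D$.

Suppose $\zeta:=D(x_0,y_0)\ne0$. By Observation \ref{facts}(\ref{F1}),
$\zeta\in\ls\sK F$. So the annihilator of $\zeta$ is a proper closed left
ideal of $\sK$, and some pure state $\chi$ vanishes on it. Since $\chi$
vanishes on $I$, it is a character. Let $Z$ be the set of all $\eta\in F$ such
that $I\eta=\{0\}$ and $a\eta=0$ for some $a\in\cA$ with $\chi(a)\ne0$. As
$\cA/I$ is commutative, $Z$ is a subspace. By the choice of $\chi$, we have
$\zeta\notin Z$.

Let $G$ be the span of all $r\in E$ such that $r=er$ for some
$e\in\sK\cap\ker\chi$. For such $r$ we have $(1-e)D(x,r)=D((1-e)x,0)=0$, so
$D(x,r)\in Z$. By induction on the number of summands,
\begin{equation}\label{modZ}
T(x+r)~\equiv~T(x)+T(r)\pmod Z\qquad(x\in E,\ r\in G).
\end{equation}
The space $G$ is invariant under $\cB$ and under the unitaries of $\cA$, hence
under $\cA$. By functional calculus it is dense in $W_\chi$. Let $J$ be the
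ideal $\ls\AB{E,G}$ of $\cB$.

Choose $w\in E$ with $\chi(ww^*)=1$, so that $E=\C w+W_\chi$. If $f$ is
continuous and $f(1)=0$, then $wf(\abs{w}^2)=f(ww^*)w\in W_\chi$, and so
$Ef(\abs{w}^2)\subset W_\chi$. Since $1\in\ls\AB{E,E}$, it follows that
$f(\abs{w}^2)\in\ol J$. By Observation \ref{facts}(\ref{F2}), the element
$c:=(1-2\abs{w}^2)_+$ lies in $J$. Therefore $Ec\subset\ls\sK G\subset G$.
Moreover, $1-c=g(\abs{w}^2)\AB{w,w}$ for $g(s)=\min\{2,1/s\}$, so that
$E(1-c)\subset\sK w$. Thus $E=\sK w+G$.

Write $x_0=aw+r$ and $y_0=a'w+r'$ accordingly. By \eqref{modZ},
\[
T(x_0+y_0)~\equiv~(a+a')T(w)+T(r)+T(r')~\equiv~T(x_0)+T(y_0)\pmod Z.
\]
This contradicts $\zeta\notin Z$. So $T$ is additive, and hence linear.
\end{proof}

For example, the row space $(\C^2)^*$ over $M_2$ admits nonlinear homogeneous
maps, so unitality of $\cB$ alone does not suffice. On the other hand, all
homogeneous maps on the $M_l$-module $M_{k,l}$ are linear as soon as $k\ge2$,
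although for $k<l$ there is no unit vector.

\begin{thebibliography}{ABEV09}

\bibitem[ABEV09]{ABEV09}
J.~Alaminos, M.~Bre\v{s}ar, J.~Extremera, and A.R. Villena, \emph{Maps
preserving zero products}, Studia Math. \textbf{193} (2009), 131--159.

\bibitem[ABJ18]{ABJ18}
M.B. Asadi, R.~Behmani, and M.~Joi\c{t}a, \emph{On the ternary domain of a
completely positive map on a Hilbert $C^*$-module}, arXiv:1810.08987.

\bibitem[Asa09]{Asa09}
M.B. Asadi, \emph{Stinespring's theorem for Hilbert $C^*$-modules}, J.
Operator Theory \textbf{62} (2009), 235--238.

\bibitem[BRS12]{BRS12}
B.V.R. Bhat, G.~Ramesh, and K.~Sumesh, \emph{Stinespring's theorem for maps on
Hilbert $C^*$-modules}, J. Operator Theory \textbf{68} (2012), 173--178.

\bibitem[FMP91]{FMP91}
P.~Fuchs, C.J. Maxson, and G.~Pilz, \emph{On rings for which homogeneous maps
are linear}, Proc. Amer. Math. Soc. \textbf{112} (1991), 1--7.

\bibitem[GT22a]{GT22a}
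E.~Gardella and H.~Thiel, \emph{Weighted homomorphisms between
$C^*$-algebras}, arXiv:2203.16702.

\bibitem[GT22b]{GT22b}
E.~Gardella and H.~Thiel, \emph{Zero-product balanced algebras},
arXiv:2210.07891.

\bibitem[GT23]{GT23}
E.~Gardella and H.~Thiel, \emph{Prime ideals in $C^*$-algebras and
applications to Lie theory}, arXiv:2306.16510.

\bibitem[ITY14]{ITY14}
D.~Ili\v{s}evi\'c, A.~Turn\v{s}ek, and D.~Yang, \emph{Orthogonally additive
mappings on Hilbert modules}, Studia Math. \textbf{221} (2014), 209--229.

\bibitem[Jar90]{Jar90}
K.~Jarosz, \emph{Automatic continuity of separating linear isomorphisms},
Canad. Math. Bull. \textbf{33} (1990), 139--144.

\bibitem[KR86]{KR86}
R.V. Kadison and J.R. Ringrose, \emph{Fundamentals of the theory of operator
algebras II}, Academic Press, 1986.

\bibitem[LNW10]{LNW10}
C.-W. Leung, C.-K. Ng, and N.-C. Wong, \emph{Linear orthogonality preservers
of Hilbert $C^*$-modules over general $C^*$-algebras}, arXiv:1007.4489.

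\bibitem[Rin72]{Rin72}
J.R. Ringrose, \emph{Automatic continuity of derivations of operator
algebras}, J. London Math. Soc. (2) \textbf{5} (1972), 432--438.

\bibitem[RR13]{RR13}
L.~Robert and M.~R{\o}rdam, \emph{Divisibility properties for $C^*$-algebras},
Proc. London Math. Soc. (3) \textbf{106} (2013), 1330--1370.

\bibitem[RW98]{RW98}
I.~Raeburn and D.P. Williams, \emph{Morita equivalence and continuous-trace
$C^*$-algebras}, Amer. Math. Soc., 1998.

\bibitem[Ske12]{Ske12}
M.~Skeide, \emph{A factorization theorem for $\varphi$-maps}, J. Operator
Theory \textbf{68} (2012), 543--547.

\bibitem[SS14]{SS14}
M.~Skeide and K.~Sumesh, \emph{CP-H-extendable maps between Hilbert modules
and CPH-semigroups}, J. Math. Anal. Appl. \textbf{414} (2014), 886--913.
Numbering as in arXiv:1210.7491, version of September 2013.

\bibitem[Thi24]{Thi24}
H.~Thiel, \emph{Lie ideals in properly infinite $C^*$-algebras},
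arXiv:2412.16087.

\end{thebibliography}

\end{document}
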